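\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the Chemical Recurrence Conjecture\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under stochastic mass action kinetics, the molecule counts of a reaction
network form a continuous-time Markov chain. According to the chemical
recurrence conjecture, weak reversibility of the network makes this chain
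positive recurrent. This was recently proved for two species, and also for any
number of species. We give a short, elementary proof for two species. Near the
axes we order the states by a greedy rule and read off a Lyapunov function from
the order. Away from the axes, explicit exponentials suffice. The only outside
result we use is Foster's criterion.
\end{abstract}

\maketitle

\section{Introduction}

When a system of chemical reactions involves few molecules, their counts are
usually modeled by a Markov chain with mass action rates. The rate constants
are seldom known. One therefore looks for properties of the reaction graph that
force the chain to be stable whatever their values.

Complex balanced systems have product-form stationary distributions
\cite{ACK10}, but complex balance in general constrains the rate constants as
well as the graph. Conditions taken from the deterministic theory can fail:
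some strongly endotactic networks have a transient or explosive chain
\cite{ACKN}. The following statement, found in \cite{AK}, singles out weak
reversibility (Definition~\ref{d:wr}).

\begin{conjecture}
For any positive rate constants, the stochastic mass action model of a weakly
reversible network is positive recurrent on each communicating class.
\end{conjecture}

Early results cover networks with a one-dimensional stoichiometric subspace
\cite{WX} and a family of bimolecular networks with one linkage class
\cite{ACK20}. In November 2026, Agazzi, Anderson, Cappelletti, Laurence and
Mattingly \cite{AACLM} settled the case of two species. In the same month,
Cappelletti and Cuniberti \cite{CC} and Peng, Deng, Zou and Li \cite{PDZL} gave
proofs for any number of species. Our purpose is to give a much shorter proof
of the theorem of \cite{AACLM}.

\subsection{Notation}

A \emph{reaction network} with species $A,B$ consists of a finite set of
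\emph{complexes} $y\in\Z_{\ge0}^2$, where $y$ stands for $y_1A+y_2B$, and a set
$\cR$ of \emph{reactions} $y\to y'$ between distinct complexes. We fix an
integer $K\ge1$ that bounds every coordinate of every complex. We write
$e_1=(1,0)$, $e_2=(0,1)$ and $x!=x_1!\,x_2!$.

\begin{definition}\label{d:wr}
A network is \emph{weakly reversible} if for each reaction $y\to y'$ some
directed path of reactions leads from $y'$ back to $y$.
\end{definition}

\subsection{Stochastic model}

Each reaction has a rate constant $\kappa_{y\to y'}\in[\kappa_-,\kappa_+]$,
where $\kappa_->0$. For every reaction $y\to y'$ and every $z\in\Z_{\ge0}^2$,
the chain $X$ jumps
\begin{equation}\label{e:rate}
 \text{from}\quad x=z+y\quad\text{to}\quad x'=z+y'\quad\text{at rate}\quad
 \lambda_{y\to y'}(x)=\kappa_{y\to y'}\,\frac{x!}{z!}\,.
\end{equation}
We call $z$ the \emph{residual} of the jump, and a sequence of consecutive
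jumps a \emph{path}. The total jump rate at $x$ is denoted by $\Lambda(x)$, and
the generator is
\[
 \cL f(x)=\sum_{y\to y'\in\cR,\ y\le x}\lambda_{y\to y'}(x)
 \bigl(f(x-y+y')-f(x)\bigr).
\]
In a weakly reversible network, adding $z$ to each complex on a path from $y'$
to $y$ gives the following property.
\begin{itemize}
\item[(R)] If a jump with residual $z$ leads from $x$ to $x'$, then some path
leads from $x'$ back to $x$ using only jumps with residual $z$.
\end{itemize}
In particular every communicating class is closed, as observed in \cite{PCK}.

\subsection{The main result}

\begin{theorem}\label{t:main}
Consider a weakly reversible network with two species and arbitrary positive
rate constants. On each communicating class, $X$ is non-explosive and positive
recurrent.
\end{theorem}

The main difficulty lies near the axes, where the reactions that would lower
the large coordinate may be unavailable.

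\begin{example}[from \cite{AACLM}]
Take the network $0\to A+B\to3A+2B\to0$. Started at $(n,0)$, the chain is
trapped in the cycle $(n,0)\to(n+1,1)\to(n+3,2)\to(n,0)$, each step of which
has probability $1-O(1/n)$. It can approach the origin only through a rare
jump.\hfill$\triangle$
\end{example}

Such traps can be nested, and each earlier proof has to analyze the escape from
them. This is done by large deviations and repeated coarse-graining in
\cite{AACLM}, and by an induction over Poisson clocks of different orders in
\cite{PDZL}. In \cite{CC} one defines a minimax height and adds to it a
correction for the reactions that prepare a decrease. The new ingredient here
avoids this analysis. We grow a set of states greedily, always through the
cheapest jumps that enter it, as in Prim's spanning tree algorithm \cite{Prim}.
Each of the resulting sets receives a weight that cancels the mass action rate
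of those jumps. One computation then bounds the drift at all states near the
axis, with no distinction between time scales.

The other ingredients have precedents. Obtaining a pointwise drift inequality
from a sum of exponentials of penalized weighted counts is the scheme of
\cite{CC}. There and in \cite{PDZL}, the weights are selected by adapting the
affine approximation lemma of \cite{OAI}, which is proved by induction on the
dimension. In the plane an arithmetic progression of slopes is enough, and it
plays the role of the invariant polygons of \cite{CNP}. Measuring a jump by its
residual is common to \cite{CC,PDZL}, and the set from which our greedy
procedure starts is a sublevel set of the level function of \cite{PDZL}. We use
no result from these papers, and we do not treat more than two species.

\subsection{A detailed outline of the proof}

Finite classes need no argument, so we fix an infinite communicating class $S$.
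Throughout, $c$ and $C$ are positive constants that may change from line to
line. These constants, those implied by $O(\cdot)$, and the meaning of
``large'' depend only on the network, the rate constants and $S$.

\begin{lemma}\label{l:foster}
If $V\colon S\to[0,\infty)$ satisfies $\cL V\le-\Lambda$ outside a finite set,
then $X$ is non-explosive and positive recurrent on $S$.
\end{lemma}

\begin{proof}
Foster's criterion \cite{Foster}, \cite[Chapter~5]{Bremaud} states that an
irreducible transition matrix $P$ is positive recurrent if some $V\ge0$ has
$PV<\infty$ everywhere and $PV\le V-1$ outside a finite set. It applies to the
jump chain of $X$, for which $PV-V=\cL V/\Lambda$. A chain whose jump chain is
recurrent does not explode. Since $\Lambda\ge\kappa_-$ on $S$, the mean return
time of $X$ is at most $1/\kappa_-$ times that of the jump chain.
\end{proof}

Near the first axis we use the following function.

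\begin{proposition}\label{p:boundary}
Suppose that two distinct states of $S$ have the same second coordinate. Then
there are $\eta>0$ and $U_1\colon S\to[0,\infty)$ such that
$U_1(x)\le(2+x_1)^Ce^{x_1}$ on $S$, and
\[
 \cL U_1(x)\le-x_1^{-C}e^{x_1}\qquad
 \text{whenever $x_1$ is large and $x_2\le x_1^{\eta}$.}
\]
\end{proposition}

If two distinct states have the same first coordinate, exchanging the species
gives a function $U_2$. Take $\eta\in(0,1]$ valid for those of $U_1,U_2$ that
are defined. Choose a multiple $M$ of $K!$ so large that $\delta=1/(4M)$
satisfies $3\delta\le\eta$, and let
\[
 W=\bigl\{(1,a),\,(a,1)\ :\ a=0,\,4\delta,\,8\delta,\dots,1\bigr\}.
\]
For $w=(1,a)$ or $w=(a,1)$ in $W$, put
\[
 \phi_w(x)=\ip wx-\bigl(1+\ip wx\bigr)^{a-2\delta},
 \qquad\text{and let}\qquad \Phi(x)=\max_{w\in W}\phi_w(x).
\]
Since $|a-2\delta|\le1-2\delta$, the derivative of $\phi_w$ as a function of
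$\ip wx\ge0$ lies in $[2\delta,2]$. Hence a jump changes $\phi_w$ by at most
$4K$. Also $x_i-1\le\phi_{e_i}(x)\le x_i$. Our Lyapunov function is
\[
 V=\sum_{w\in W}V_w,\qquad
 V_w=\begin{cases}U_i&\text{if $w=e_i$ and $U_i$ is defined,}\\
 e^{\phi_w}&\text{otherwise.}\end{cases}
\]

The construction is symmetric in the two species, so it suffices to consider
states $x=(n,k)\in S$ with $k\le n$ and $n$ large. For such a state let
\[
 t=\frac{\log\max(k,1)}{\log n}\in[0,1],
\]
and call $w\in W$ \emph{adapted to $x$} if $w=(1,a)$ with $|t-a|\le3\delta$.
Adapted directions have negative drift in the bulk, and the others are
negligible.

\begin{proposition}\label{p:bulk}
If $n$ is large, $k\ge K$ and $w$ is adapted to $x$, then
$\cL e^{\phi_w}(x)\le-c\,e^{\phi_w(x)}$.
\end{proposition}

\begin{proposition}\label{p:patch}
If $n$ is large and $w$ is not adapted to $x$, then
$\phi_w(x)\le\Phi(x)-n^\delta$.
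\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $x=(n,k)$ be as above. We first check that
\begin{equation}\label{e:good}
 \cL V_w(x)\le-n^{-C}e^{\phi_w(x)}\qquad
 \text{if $w=(1,a)$ is adapted to $x$.}
\end{equation}
If $a>0$, then $k\ge n^\delta\ge K$ and Proposition~\ref{p:bulk} applies. If
$a=0$ and $U_1$ is defined, then $k\le n^{3\delta}\le n^\eta$ and
Proposition~\ref{p:boundary} applies. If $a=0$ and $U_1$ is not defined, then
at most $K$ states of $S$ have second coordinate below $K$. So $k\ge K$ for
large $n$, and Proposition~\ref{p:bulk} applies again.

Next, $\Lambda(x)\le n^C$, and $0\le V_w\le n^Ce^{\phi_w(x)}$ at $x$ and at
every state one jump away from it. Thus $\cL V_w(x)\le n^Ce^{\phi_w(x)}$ for
every $w\in W$. We use this bound for the directions that are not adapted, and
\eqref{e:good} for those that are. By Proposition~\ref{p:patch} the maximum
$\Phi(x)$ is attained at an adapted direction, and
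\[
 \cL V(x)\le e^{\Phi(x)}\bigl(-n^{-C}+|W|\,n^Ce^{-n^\delta}\bigr).
\]
Since $\Phi(x)\ge n-1$, the right side is below $-\Lambda(x)$ for large $n$.
Lemma~\ref{l:foster} completes the proof.
\end{proof}

\subsection{Outline of the paper}
Section~\ref{s:boundary} proves Proposition~\ref{p:boundary}.
Section~\ref{s:bulk}, which can be read independently, proves
Propositions~\ref{p:bulk} and~\ref{p:patch}.

\section{Boundary layer: a greedy order and its Lyapunov function}
\label{s:boundary}

In this section we assume the hypothesis of Proposition~\ref{p:boundary}.

\subsection{Ordering the states}

To gain translation invariance, we let the first coordinate be negative. On the
half-plane $H=\Z\times\Z_{\ge0}$, a \emph{jump} is any move from $z+y$ to
$z+y'$ with $z\in H$ and $y\to y'\in\cR$. Its \emph{cost} is $z_1$, which is
within $K$ of the first coordinate of its starting point. No rates are attached
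to the new jumps, which are those of negative cost. Translating a jump by
$\pm e_1$ gives a jump whose cost is changed by $\pm1$. Translating it by $e_2$
gives a jump of the same cost. A jump \emph{enters} a set if it starts outside
the set and ends inside.

\begin{lemma}\label{l:order}
There are sets $A_0\subset A_1\subset\dots\subset H$, integers $h_l\ge0$ and an
integer $p\ge1$ such that for all $l\ge0$:
\begin{enumerate}
\item[(i)] every jump that enters $A_l$ has cost at least $h_l$;
\item[(ii)] from each point of $A_{l+1}\setminus A_l$, some jump of cost $h_l$
enters $A_l$;
\item[(iii)] $h_{l+p}=h_l+1$.
\end{enumerate}
Moreover, the sets $A_l$ cover $S$, and $x_1$ is bounded above on $A_0$.
\end{lemma}

\begin{proof}
\emph{The initial set.} An \emph{escape route} is an infinite path in $H$ whose
first coordinate tends to $-\infty$. Let $H'$ be the set of points at which an
escape route starts. By hypothesis, some path in $S$ ends in the row where it
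began, strictly further to the left. Its successive translates join to form an
escape route. As $S$ is a communicating class, $S\subset H'$. By translation,
$H'=\{x\in H:x_2\ge k_0\}$ for some $k_0\ge0$.

Let $A_0$ be the set of points that have an escape route with all costs
negative. Then $A_0+e_2\subset A_0$, and $A_0+e_1$ is the set of points that
have an escape route with all costs at most $0$. For some $b$,
\begin{equation}\label{e:sandwich}
 \{x\in H':x_1\le-b\}\subset A_0\subset\{x\in H':x_1<K\}.
\end{equation}
The first inclusion follows by translating one escape route from $(0,k_0)$,
whose costs are bounded above. The second follows by looking at the first jump
of a route. In particular $A_0\subsetneq A_0+e_1$.

\smallskip
\emph{The greedy step.} Suppose that $A_0\subset A_l\subsetneq A_0+e_1$ and
$A_l+e_2\subset A_l$. From a point of $(A_0+e_1)\setminus A_l$, follow an
escape route with costs at most $0$. By \eqref{e:sandwich} it reaches $A_0$, so
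one of its jumps enters $A_l$. On the other hand, every jump entering $A_l$
starts in $H'\setminus A_0$, so the costs of these jumps are bounded below by
\eqref{e:sandwich}. Let $h_l\le0$ be the least of these costs. Form $A_{l+1}$
by adding to $A_l$ the starting points of all jumps of cost $h_l$ that enter
$A_l$. Then (i) and (ii) hold for $l$.

An added point can jump into $A_l$ at cost at most $0$ and continue along an
escape route with costs at most $0$. Hence
$A_l\subsetneq A_{l+1}\subset A_0+e_1$. If $x$ is added, then $x+e_2$ also has
a jump of cost $h_l$ ending in $A_l$, so $x+e_2\in A_{l+1}$. Thus
$A_{l+1}+e_2\subset A_{l+1}$, and the step can be repeated unless
$A_{l+1}=A_0+e_1$.

\smallskip
\emph{Termination.} By \eqref{e:sandwich}, all added points lie in the finitely
many columns $-b<x_1\le K$. Each $A_l$ meets each column in the empty set or in
a half-line $\{x_2\ge m\}$ with $m\in\Z_{\ge0}$, and such a set can be enlarged
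only finitely many times. Therefore $A_p=A_0+e_1$ for some $p\ge1$.

Extend the sequences by $A_{l+p}=A_l+e_1$ and $h_{l+p}=h_l+1$. Translation
preserves (i) and (ii), and by \eqref{e:sandwich} the sets $A_l$ cover
$H'\supset S$. Finally, to make every $h_l$ nonnegative, translate all the sets
by $me_1$ and add $m$ to all the $h_l$, for a large integer $m$.
\end{proof}

\begin{example}[continued]
Before the last translation, $A_0$ consists of the points with $x_1\le-2$,
$x_1\le-1$ and $x_1\le1$ in rows $0$, $1$ and $2$ respectively, and with
$x_1\le2$ in the higher rows. The greedy steps add, in turn,
\[
 \{(0,1)\}\cup\{(3,k):k\ge4\},\qquad\{(-1,0)\},\qquad\{(2,2)\},\qquad\{(3,3)\},
\]
at costs $0,-1,-1,0$, so $p=4$. The trap $\{(-1,0),(0,1),(2,2)\}$ is absorbed
starting from $(0,1)$, the state at which its rare exit is taken.
\hfill$\triangle$
\end{example}

\subsection{Proof of Proposition~\ref{p:boundary}}

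For $x\in S$ define the finite sum
\[
 U_1(x)=\sum_{l\,:\,x\notin A_l}\omega_l\,h_l!\,,\qquad\text{where}\qquad
 \omega_l=\Bigl(\frac{(ep)^l}{l!}\Bigr)^{1/p}.
\]
We need two properties of these weights. Since
$\omega_{l+1}/\omega_l=(ep/(l+1))^{1/p}$,
\begin{equation}\label{e:tail}
 \sum_{j>l}\omega_j\le C\,l^{-1/p}\,\omega_l\qquad\text{for large $l$.}
\end{equation}
If $m\ge0$ is an integer with $m=l/p+O(1)$, Stirling's formula gives
\begin{equation}\label{e:stirling}
 \log(\omega_l\,m!)=m+O\bigl(\log(2+m)\bigr).
\end{equation}

The function $U_1$ vanishes on $A_0$. Let $x\in S\setminus A_0$, which is
automatic when $x_1$ is large, and let $l$ be the index with
$x\in A_{l+1}\setminus A_l$. By (ii) and (iii), $x_1=h_l+O(1)=l/p+O(1)$.
Applying \eqref{e:stirling} to each term of
$U_1(x)=\sum_{j\le l}\omega_jh_j!$ gives $U_1(x)\le(2+x_1)^Ce^{x_1}$.

We turn to the drift. By \eqref{e:rate}, the rate of a jump from $x$ with
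residual $z$ lies between
\[
 \kappa_-\,\frac{x_1!}{z_1!}\qquad\text{and}\qquad
 \kappa_+(1+x_2)^K\,\frac{x_1!}{z_1!}\,.
\]
By (ii), some jump from $x$ enters $A_l$ and has $z_1=h_l$. Since $h_l\ge0$, it
is a jump of $X$. It lowers $U_1$ by at least $\omega_lh_l!$, so it contributes
at most $-\kappa_-\,x_1!\,\omega_l$ to $\cL U_1(x)$.

Now take any jump of $X$ from $x$ to $x'$, with residual $z$. Suppose that
$j>l$ and $x'\notin A_j$. Since $x\in A_j$, the return path given by (R)
contains a jump of cost $z_1$ that enters $A_j$. By (i), $h_j\le z_1$.
Therefore
\[
 U_1(x')-U_1(x)\le\sum_{j>l\,:\,x'\notin A_j}\omega_j\,h_j!
 \le z_1!\sum_{j>l}\omega_j\,.
\]
The factor $z_1!$ cancels against the rate. Summing over the jumps and using
\eqref{e:tail}, we obtain for large $x_1$
\[
 \cL U_1(x)\le x_1!\,\omega_l
 \Bigl(-\kappa_-+C\,(1+x_2)^K\,x_1^{-1/p}\Bigr).
\]
Take $\eta=1/(2pK)$. If $x_2\le x_1^\eta$ and $x_1$ is large, the bracket is at
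most $-\kappa_-/2$. By \eqref{e:stirling},
$x_1!\,\omega_l\ge x_1^{-C}e^{x_1}$, which proves the proposition.\qed

\section{Bulk estimate and patching}\label{s:bulk}

As in the outline, $x=(n,k)\in S$ with $k\le n$. Note that $k\le n^t$, with
equality when $k\ge1$.

\subsection{Adapted directions}

\begin{proof}[Proof of Proposition~\ref{p:bulk}]
Let $w=(1,a)$. If no reaction changes $\ip w\cdot$, then $n\le\ip wx$ is
bounded on $S$ and there is nothing to prove. Otherwise, among the reactions
that change $\ip w\cdot$, choose one whose source $y^*$ maximizes $\ip w{y^*}$.
Denote its rate at $x$ by $\lambda^*$.

Let $y\to y'$ be a reaction that increases $\ip w\cdot$. On a path of reactions
from $y'$ back to $y$, the first reaction that changes $\ip w\cdot$ has a
source of value $\ip w{y'}$. Hence
\begin{equation}\label{e:dominant}
 \ip wy<\ip w{y'}\le\ip w{y^*}.
\end{equation}
In particular the chosen reaction decreases $\ip w\cdot$. It does so by at
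least $1/M=4\delta$, and so it decreases $\phi_w$ by at least $8\delta^2$.

We compare $\lambda_{y\to y'}(x)$ with $\lambda^*$. Put $v=y^*-y$, so that
$v_1+av_2>0$ by \eqref{e:dominant}. We claim that $v_1+tv_2\ge\delta$. If
$v_2=0$, this holds because $v_1\ge1$. Otherwise $1\le|v_2|\le K$, so $|v_2|$
divides $M$ and $(v_1+av_2)/|v_2|$ is a positive multiple of $1/M=4\delta$.
Since $|t-a|\le3\delta$,
\[
 v_1+tv_2\ge|v_2|\,(4\delta-3\delta)\ge\delta.
\]
As $n\ge k\ge K$ and $k=n^t$, we have
$\lambda^*\ge c\,n^{y_1^*+ty_2^*}\ge c$ and
$\lambda_{y\to y'}(x)\le\kappa_+n^{y_1+ty_2}$. The claim therefore gives
$\lambda_{y\to y'}(x)\le Cn^{-\delta}\lambda^*$.

Only reactions that increase $\ip w\cdot$ can increase $\phi_w$, and they do so
by at most $4K$. Consequently, for large $n$,
\[
 \cL e^{\phi_w}(x)\le\lambda^*e^{\phi_w(x)}
 \bigl(e^{-8\delta^2}-1+Cn^{-\delta}\bigr)\le-c\,e^{\phi_w(x)}.\qedhere
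\]
\end{proof}

\subsection{The remaining directions}

\begin{proof}[Proof of Proposition~\ref{p:patch}]
For $w=(1,a)$ with $a>0$ we have $n\le1+\ip wx\le3n$ and $0<a-2\delta<1$, so
\[
 n+ak-3n^{a-2\delta}\le\phi_w(x)\le n+ak-n^{a-2\delta}.
\]
Also $\phi_w(x)\le\ip wx$ for all $w$, and $\phi_{(1,0)}(x)\ge n-1$. A
direction that is not adapted to $x$ falls into one of three cases.
\begin{itemize}
\item If $w=(a,1)$ with $a<1$, then
\[
 \phi_{(1,1)}(x)-\phi_w(x)\ge4\delta n-3n^{1-2\delta}.
\]
\item If $w=(1,a)$ and $t>a+3\delta$, then $a+4\delta\le1$ and
\[
 \phi_{(1,a+4\delta)}(x)-\phi_w(x)\ge4\delta n^{a+3\delta}-3n^{a+2\delta}.
\]
\item If $w=(1,a)$ and $t<a-3\delta$, then $a\ge4\delta$ and
\[
 \phi_{(1,0)}(x)-\phi_w(x)\ge n^{a-2\delta}-n^{a-3\delta}-1.
\]
\end{itemize}
In each case the right side exceeds $n^\delta$ for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AACLM} A.~Agazzi, D.~F. Anderson, D.~Cappelletti, L.~Laurence and
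J.~C. Mattingly, \emph{A proof of the Chemical Recurrence Conjecture in two
dimensions}, arXiv:2611.31221, 2026.

\bibitem{ACK20} D.~F. Anderson, D.~Cappelletti and J.~Kim,
\emph{Stochastically modeled weakly reversible reaction networks with a single
linkage class}, J. Appl. Probab. 57 (2020), 792--810.

\bibitem{ACKN} D.~F. Anderson, D.~Cappelletti, J.~Kim and T.~D. Nguyen,
\emph{Tier structure of strongly endotactic reaction networks}, Stochastic
Process. Appl. 130 (2020), 7218--7259.

\bibitem{ACK10} D.~F. Anderson, G.~Craciun and T.~G. Kurtz,
\emph{Product-form stationary distributions for deficiency zero chemical
reaction networks}, Bull. Math. Biol. 72 (2010), 1947--1970.

\bibitem{AK} D.~F. Anderson and J.~Kim, \emph{Some network conditions for
positive recurrence of stochastically modeled reaction networks}, SIAM J. Appl.
Math. 78 (2018), 2692--2713.

\bibitem{Bremaud} P.~Br\'emaud, \emph{Markov Chains: Gibbs Fields, Monte Carlo
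Simulation, and Queues}, Springer, 1999.

\bibitem{CC} D.~Cappelletti and G.~Cuniberti, \emph{Positive recurrence of
weakly reversible stochastic reaction networks with mass-action kinetics},
arXiv:2611.32819, 2026.

\bibitem{CNP} G.~Craciun, F.~Nazarov and C.~Pantea, \emph{Persistence and
permanence of mass-action and power-law dynamical systems}, SIAM J. Appl. Math.
73 (2013), 305--329.

\bibitem{Foster} F.~G. Foster, \emph{On the stochastic matrices associated with
certain queuing processes}, Ann. Math. Statist. 24 (1953), 355--360.

\bibitem{OAI} OpenAI, \emph{Boundedness and persistence of weakly reversible
mass-action systems}, preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PCK} L.~Paulev\'e, G.~Craciun and H.~Koeppl, \emph{Dynamical
properties of discrete reaction networks}, J. Math. Biol. 69 (2014), 55--72.

\bibitem{PDZL} S.~Peng, C.~Deng, Y.~Zou and R.~Li, \emph{Weakly reversible
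stochastic mass-action systems are positive recurrent}, arXiv:2611.36789, 2026.

\bibitem{Prim} R.~C. Prim, \emph{Shortest connection networks and some
generalizations}, Bell System Tech. J. 36 (1957), 1389--1401.

\bibitem{WX} C.~Wiuf and C.~Xu, \emph{Classification and threshold dynamics of
stochastic reaction networks}, arXiv:2012.07954, 2020.

\end{thebibliography}

\end{document}
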